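\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sC}{\mathsf C}
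\newcommand{\sK}{\mathsf K}

\begin{document}

\title[Sharp threshold for the Wick ordered cubic NLW]
{The sharp threshold for probabilistic well-posedness of the
two-dimensional Wick ordered cubic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wick ordered cubic nonlinear wave equation on $\T^2$ with
mollified Gaussian initial data which are $\beta$ derivatives rougher than
the Gaussian free field, $0<\beta<1$. We show that the smooth solutions
converge as the mollification is removed if and only if $\beta<\frac38$.
(i)~For $\beta<\frac38$, they converge locally in time to a limit
independent of the kernel.
(ii)~For $\beta\ge\frac38$, every mollification produces norm inflation:
the spatial mean of the solution diverges in probability in arbitrarily
short time.
(iii)~For $\beta\ge\frac38$, no choice of the mass counterterm restores
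convergence, even in law and along a subsequence.
The breakdown occurs while the second Picard iterate still converges, and
well before the probabilistic scaling. It is caused by an instability of
the low frequencies, driven by a divergence carried by the light cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Wick ordered NLW with Gaussian initial data}
Let $\T^2=(\R/2\pi\Z)^2$ and $\jb n=(1+|n|^2)^{1/2}$. Given $\beta\ge0$,
consider the random data
\begin{equation}\label{data}
(u_0^\omega,u_1^\omega)=\bigg(\sum_{n\in\Z^2}\frac{g_{0,n}}{\jb n^{1-\beta}}e^{in\cdot x},\
\sum_{n\in\Z^2}\jb n^{\beta}g_{1,n}e^{in\cdot x}\bigg).
\end{equation}
The $g_{j,n}$ are standard complex Gaussian variables, independent apart
from the relations $g_{j,-n}=\overline{g_{j,n}}$; in particular, $g_{j,0}$
is a standard real Gaussian. The pair \eqref{data} lies almost surely in
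$H^s\times H^{s-1}$ exactly when $s<-\beta$. The case $\beta=0$ is the
Gaussian free field.

Fix a real kernel $\rho\in C_c^\infty(\R^2)$ with $\int\rho=1$, and set
$\rho_N=N^2\rho(N\,\cdot)$ for real $N\ge2$. Let $z_N$ solve
$\dt^2z_N+(1-\Delta)z_N=0$ with data
$(\rho_N*u_0^\omega,\rho_N*u_1^\omega)$. Its pointwise variance is
\[
\sigma_N=\sum_{n\in\Z^2}|\widehat\rho(n/N)|^2\jb n^{2\beta-2}.
\]
We study the nonlinear wave equation (NLW)
\begin{equation}\label{NLW}
\begin{cases}
\dt^2u_N+(1-\Delta)u_N+u_N^3-3\sigma_Nu_N+c_Nu_N=0,\\
(u_N,\dt u_N)|_{t=0}=(\rho_N*u_0^\omega,\rho_N*u_1^\omega).
\end{cases}
\end{equation}
The Wick ordered NLW corresponds to $c_N=0$. The real constant $c_N$ allows
for a further renormalization. By conservation of energy, \eqref{NLW} has a
unique global smooth solution. The question is whether $u_N$ has a limit as
$N\to\infty$.

\subsection{Probabilistic well-posedness and ill-posedness}
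For $\beta=0$, Oh and Thomann \cite{OTh} constructed the limiting dynamics.
Oh, Okamoto, and Tzvetkov \cite[Theorem 1.6]{OOT} then proved that $u_N$
converges to it for every kernel $\rho$. They also found smooth
approximations of the same data whose solutions diverge
\cite[Theorem 1.7]{OOT}. Those approximations contain a specially designed
high frequency perturbation. The lesson of \cite{OOT}, as of the theory
started in \cite{Bo,BT}, is that mollification is a safe way to approximate
random data even where arbitrary approximations are not. We determine how
rough the data can be before this stops being true.

Two criteria have been used to predict such a threshold. The first is the
probabilistic scaling of Deng, Nahmod, and Yue \cite{DNY}, which compares
the second Picard iterate with the linear solution at a common high
frequency. For \eqref{NLW} it gives $\beta=\frac34$. The second is
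\emph{variance blowup}, that is, divergence of the second Picard iterate as
a random distribution. It gives the threshold $\beta=\frac12$ for the
quadratic NLW on $\T^2$; see Oh and Okamoto \cite{OO}. Li, Li, Liu, Oh, and
Tzvetkov \cite{LLLOT} recently proved that the quadratic equation is
probabilistically ill-posed beyond variance blowup. See Oh and Tzvetkov
\cite{OT} for a discussion of probabilistic ill-posedness, and Chevyrev
\cite{Che} for norm inflation from Gaussian data in a parabolic problem.
For \eqref{NLW}, there is no variance blowup as long as
$\beta<\frac5{12}$; see Remark~\ref{REM:var}.

\subsection{Main results}
Neither criterion gives the threshold for \eqref{NLW}, which is
$\beta=\frac38$. Let $z_\infty$ be the linear solution with data
\eqref{data}, and write $\bar u(t)=(2\pi)^{-2}\int_{\T^2}u(t,x)\,dx$.

\begin{theorem}[Unique limit]\label{THM:1}
Let $0<\beta<\frac38$ and $c_N=0$. There exist an almost surely positive
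random time $T_*$ and a random function $v\in C([0,T_*];L^2(\T^2))$, both
independent of the choice of $\rho$, such that
\[
\|u_N-z_N-v\|_{C([0,T_*];L^2)}\longrightarrow0
\]
in probability as $N\to\infty$. In particular, $u_N\to z_\infty+v$ in
probability in $C([0,T_*];H^s)$ for every $s<-\beta$.
\end{theorem}

\begin{theorem}[Norm inflation under mollification]\label{THM:2}
Let $\frac38\le\beta<1$ and $c_N=0$. For every kernel $\rho$ and all
$T_0,A>0$,
\[
\lim_{N\to\infty}P\Big(\sup_{0\le t\le T_0}|\bar u_N(t)|>A\Big)=1.
\]
In particular, $\|u_N\|_{C([0,T_0];H^s)}\to\infty$ in probability for every
$s\in\R$.
\end{theorem}

In the $\Phi^4_3$-model, Wick ordering also fails, and a second mass
counterterm repairs it \cite{Hai,BDNY}. This is impossible here.

\begin{theorem}[No mass renormalization]\label{THM:3}
Let $\frac38\le\beta<1$ and $T_0>0$. Let $N_j\to\infty$, and let $c_{N_j}$
be arbitrary real numbers. Then the laws of $\bar u_{N_j}$ on $C([0,T_0])$
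are not tight. In particular, $u_{N_j}$ does not converge in law in
$C([0,T_0];H^s)$ for any $s\in\R$.
\end{theorem}

Theorems \ref{THM:2} and \ref{THM:3} concern the true solutions of
\eqref{NLW}, with the fixed data \eqref{data} and the standard
regularization. No perturbation is added and no amplitude is tuned.

\subsection{An instability carried by the light cone}
We explain the mechanism heuristically. Let $\sK$ be the forward
fundamental solution of the linear equation, and let $\sC$ be the space-time
covariance of $z_N$. A low frequency wave $w$ is scattered to high
frequencies by the potential $3(z_N^2-\sigma_N)$, and is then scattered
back. On average, this produces the equation
\[
\dt^2w+(1-\Delta)w=18\,(\sK\,\sC^2)*w.
\]
At a distance $\delta\gg N^{-1}$ from the light cone, $\sK\sim\delta^{-1/2}$
and $\sC\sim\delta^{1/2-2\beta}$. Thus the integral of $\sK\,\sC^2$
diverges when $\beta\ge\frac38$. The divergence sits on the whole cone and
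not only at its tip, so a mass term cannot cancel it. Moreover, the kernel
is \emph{positive}. It makes $w$ grow on the time scale $\ld_N^{-1}$, where
\begin{equation}\label{ldN}
\ld_N=\begin{cases}(\log N)^{2/5},&\beta=\frac38,\\
N^{(8\beta-3)/5},&\frac38<\beta<1.\end{cases}
\end{equation}

To prove this, we rescale so that $\ld_N^{-1}$ becomes the unit of time.
The random potential is then of critical size and cannot be treated as a
small perturbation. We invert the linearized operator by eliminating the
high frequencies, and we show that what remains concentrates around a
deterministic operator. This identifies the response of $\bar u_N$ to a
shift of the single Gaussian $g_{0,0}$. A large response forces $\bar u_N$
to be large with high probability.

\subsection{Remarks and comments}
(i) Theorem \ref{THM:1} uses a second order expansion and a random operator
estimate, in the spirit of \cite{Bo} and of Oh, Wang, and Zine \cite{OWZ}.
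To our recollection, the exponents $\frac38$ and $\frac5{12}$ already occur
in a discussion of the two-dimensional stochastic equation in \cite{OWZ},
and we claim no priority for the range in Theorem \ref{THM:1}. The main new
results are Theorems \ref{THM:2} and \ref{THM:3}.

(ii) The kernel $\sK\,\sC^2$ is the sunset diagram, familiar from
\cite{Hai,BDNY}. Replacing a random potential by its second order average
is a classical approximation for waves in random media \cite{Kel}.

(iii) We do not treat $\beta\ge1$, where $\ld_N^{-1}$ is no longer large
compared with the wavelength $N^{-1}$. Our theorems also say nothing about
nonlocal counterterms, or about limits after averaging in time.

\smallskip
Section \ref{SEC:2} contains the rescaling and the basic lemmas. In Section
\ref{SEC:3}, we estimate the stochastic objects and invert the linearized
operator. Theorem \ref{THM:1} is proved in Section \ref{SEC:4}. We compute
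the response of the mean in Section \ref{SEC:5}, and we prove Theorems
\ref{THM:2} and \ref{THM:3} in Section \ref{SEC:6}.

\section{Deterministic and stochastic lemmas}\label{SEC:2}

Throughout, $0<\beta<1$. For $k=(\tau,\xi)\in\R^{1+2}$, we set
\[
e_k(t,x)=e^{i(\tau t+\xi\cdot x)},\qquad [k]=1+\big||\tau|-|\xi|\big|.
\]
The letters $J,K,L,M,\mu$ denote dyadic numbers $\ge1$. The exponent
$\eta>0$ is arbitrarily small, and $c>0$ denotes constants which may depend
on $\eta$ and $\beta$. The exponent $\eps>0$ is arbitrary, and is always
chosen after $c$.

\subsection{Rescaling}
Let $\ld$ be a large parameter. The function
$u(t,x)=\ld^{-1}u_N(t/\ld,x/\ld)$ is $2\pi\ld$-periodic on $\R^2$ and solves
\begin{equation}\label{rNLW}
\cL u+u^3-3\sigma u+\gamma u=0,\qquad \cL=\dt^2-\Delta+\ld^{-2},
\end{equation}
where $\sigma=\ld^{-2}\sigma_N$ and $\gamma=\ld^{-2}c_N$. The rescaled
linear solution is
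\[
z=\sum_{k\in\Lambda}a_kg_ke_k,\qquad
\Lambda=\big\{\ld^{-1}(\pm\jb n,n):n\in\Z^2\big\},
\]
where
\[
a_k=\frac{\jb n^{\beta-1}\widehat\rho(n/N)}{\sqrt2\,\ld},\qquad
g_k=\frac{g_{0,n}\mp ig_{1,n}}{\sqrt2},\qquad
\E[g_kg_{k'}]=\ind_{k+k'=0}.
\]
Thus $z$ is stationary in space and time. Its spectral measure is
$\nu=\sum|a_k|^2\delta_k$, and its covariance is $\sC=\int e_k\,\nu(dk)$.

Let $\nu_L$ be the restriction of $\nu$ to $\{L\le\jb\xi<2L\}$. Put
\[
N'=\max(1,N/\ld),\qquad
\alpha_L=\ld^{\beta-1}L^{\beta-\frac38}\jb{L/N'}^{-10},\qquad
\cE=\sum_L\alpha_L^4.
\]
The support of $\nu_L$ lies within distance $1$ of the cone
$\{|\tau|=|\xi|\}$. Counting lattice points shows that $\nu_L$ gives mass
$O(\alpha_L^2L^{-5/4})$ to each unit ball. Hence, for $F\ge0$,
\begin{equation}\label{smear}
\int F\,d\nu_L\les\alpha_L^2L^{-\frac54}\sum_\pm\int_{\jb\xi\sim L}
\ \sup_{|k'|\le C}F\big((\pm|\xi|,\xi)+k'\big)\,d\xi.
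\end{equation}
Summing the series defining $\cE$, we find
\begin{equation}\label{E}
\cE\les\ld^{4\beta-4}\quad\text{if }\beta<\tfrac38,\qquad
\cE\les\ld^{4\beta-4}+(\ld_N/\ld)^{\frac52}\quad\text{if }\beta\ge\tfrac38.
\end{equation}
From now on we assume that, for a fixed constant $C_0$,
\begin{equation}\label{A}
\cE+|\gamma|\le C_0.
\end{equation}
Interpolating between $\alpha_L\les1$ and $\alpha_L\le\ld^{\beta-1}L$ gives
\begin{equation}\label{gain}
\alpha_L\les\ld^{-c}L^\eta.
\end{equation}

Fix $T\ge1$. Given $x_0\in\Z^2$, we work in the truncated cone
\[
\cD=\{-1\le t\le T,\ |x-x_0|\le1+T-t\}.
\]
Let $\chi\in C_c^\infty((-1,T+1)\times\R^2;[0,1])$ equal $1$ on
$\cD\cap\{t\ge0\}$. For different $x_0$, we use translates of one function.
Implicit constants may depend on $\beta,\rho,C_0,T$, and on the constant
$\kappa$ below. They never depend on $N$, $\ld$, or $x_0$.

\subsection{Function spaces and product estimates}
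The forward fundamental solution of $\cL$ on $\R^{1+2}$ is
\begin{equation}\label{K}
\sK(t,x)=\ind_{|x|<t}\,
\frac{\cos\big(\ld^{-1}\sqrt{t^2-|x|^2}\big)}{2\pi\sqrt{t^2-|x|^2}}.
\end{equation}
For $\kappa\ge1$, let $R$ be convolution with $e^{-\kappa t}\sK$. Its symbol
is $((\kappa+i\tau)^2+|\xi|^2+\ld^{-2})^{-1}$. Denote the modulus of this
symbol by $1/p(k)$. By factoring, we see that $p\ge\kappa^2$ and
$p\ges\jb k[k]$ uniformly in $\kappa$, and that $p\les_\kappa\jb k[k]$.
We fix $\kappa$ in \eqref{S} below. Define
\[
\|f\|_X=\|p^{\frac12}\widehat f\|_{L^2},\qquad
\|f\|_{X^*}=\|p^{-\frac12}\widehat f\|_{L^2},\qquad
\|f\|_{X^-}=\|\jb k^{-\frac18}p^{\frac12}\widehat f\|_{L^2}.
\]
Then $R:X^*\to X$ is an isometry. Since $p(k+k')\les\jb{k'}^2p(k)$,
multiplication by a test function is bounded on all three spaces. We also
set $Z=L^4_tH^{1/2}_x$ and $\cC^s=B^s_{\infty,\infty}(\R^2)$.

\begin{lemma}\label{LEM:prod}
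The space $X$ embeds into $L^2_tH^{1/2}_x$, into $C_tL^2_x$, and into
$Z\subset L^4_{t,x}$. For $\phi\in C_c^\infty(\R^{1+2})$ and $j=0,1,2$,
\[
\|\phi\,b\,f_1\cdots f_j\|_{X^*}\les_\phi\|b\|_{L^4_t\cC^{-2/5}}\prod_{i=1}^j\|f_i\|_Z,
\qquad
\|\phi f_1f_2f_3\|_{X^*}\les_\phi\prod_{i=1}^3\|f_i\|_Z.
\]
\end{lemma}

\begin{proof}
The first embedding follows from $p\ges\jb\xi$, and the second from
$\sup_\xi\int p^{-1}d\tau<\infty$. For the third, split $f\in X$ according
to the sign of $\tau$. Each part equals $e^{\pm it|\nabla|}F(t)$ with
$F\in H^{1/2}_tH^{1/2}_x\subset Z$. Finally, $H^{1/2}(\R^2)\subset L^4(\R^2)$.

The last estimate follows from duality and H\"older's inequality. For the
other one, fix $t$ and let $F=\phi f_1\cdots f_{j+1}$, with $j\le2$.
H\"older's inequality gives
\[
\|F\|_{L^1}+\sup_{0<|h|\le1}|h|^{-\frac12}\|F(\cdot+h)-F\|_{L^1}
\les\prod_i\|f_i\|_{H^{1/2}}.
\]
The left side controls the $B^{2/5}_{1,1}$-norm of $F$. Pair $F$ with $b$
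and integrate in time.
\end{proof}

\begin{lemma}\label{LEM:uniq}
Let $f\in L^4(\cD)$ and $q\in L^2(\cD)$. If $f=R(\ind_\cD qf)$ on $\cD$,
then $f=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:prod} and duality, $R$ maps $L^{4/3}$ to $L^4$. Divide
$\cD$ into finitely many time slabs on which $\|q\|_{L^2}$ is small. Since
$R$ is causal, $f$ vanishes on each slab in turn.
\end{proof}

We use Bony's decomposition $fg=f\prec g+f\circ g+g\prec f$ in the space
variable, with the following facts from \cite[Lemmas 2.1 and 2.4]{GIP}. Let
$f\in\cC^{s_1}$, $g\in\cC^{s_2}$, and $h\in\cC^{s_3}$.
\begin{itemize}
\item If $s_1\ne0$, then $f\prec g\in\cC^{s_2+\min(s_1,0)}$.
\item If $s_1+s_2>0$, then $f\circ g\in\cC^{s_1+s_2}$.
\item If $0<s_1<1$ and $s_2+s_3<0<s_1+s_2+s_3$, then
$(f\prec g)\circ h-f(g\circ h)\in\cC^{s_1+s_2+s_3}$.
\end{itemize}
Each statement comes with the corresponding multilinear bound.

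\subsection{Convolution estimates}
Write $\nu^{*j}$ for the $j$-fold convolution of $\nu$, and define
\[
H_1(k)=\int\frac{\nu(dk')}{\jb{\xi+\xi'}[k+k']^{1/2}},\qquad
H_2(k)=\int\frac{\nu^{*2}(dk')}{\jb{\xi+\xi'}[k+k']}.
\]

\begin{lemma}\label{LEM:conv}
There are $E_K\ge0$, with $\sum_KE_K\les\cE$ and $E_K\les\ld^{-c}K^\eta$,
such that
\begin{equation}\label{d2}
\nu^{*2}(B(k,1))\les E_KK^{-1}[k]^{-\frac12}\qquad\text{for }K\le\jb k<2K.
\end{equation}
Moreover,
\begin{equation}\label{H}
H_2(k)\les\cE,\qquad
\nu^{*3}(B(k,1))\les H_1(k)\les\ld^{-c}\jb\xi^{-\frac34+\eta}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with a standard computation on the cone; compare \cite{FK}. Let
$m_L$ be the measure $d\xi$ on $\{|\tau|=|\xi|,\ \jb\xi\sim L\}$. Let
$L_1\ge L_2$ and $L_1\gg1$. The density of $m_{L_1}*m_{L_2}$ at $k$ is a sum
of integrals $\int\delta(\tau\pm r_1\pm r_2)\,d\zeta$, where
$r_1=|\xi-\zeta|\sim L_1$ and $r_2=|\zeta|\les L_2$. In the variables
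$a=r_1+r_2$ and $b=r_1-r_2$, Heron's formula gives
\[
d\zeta=\frac{2r_1r_2\,da\,db}{\sqrt{(a^2-|\xi|^2)(|\xi|^2-b^2)}},\qquad
0\le a-|\xi|\le2r_2,\quad 0\le|\xi|-b\le2r_2.
\]
The delta function sets one of $a,b$ equal to $\pm\tau$. The remaining
integral, $\int(a^2-|\xi|^2)^{-1/2}da$ or $\int(|\xi|^2-b^2)^{-1/2}db$, is
$O((L_2/L_1)^{1/2})$. Hence the density is
$O(L_1^{1/2}L_2^{3/2}|\tau^2-|\xi|^2|^{-1/2})$, and it vanishes unless
$|k|\les L_1$. Integrating over a ball, we get
\begin{equation}\label{cone}
m_{L_1}*m_{L_2}(B(k,C))\les
\ind_{\jb k\les L_1}L_1^{\frac12}L_2^{\frac32}(\jb k[k])^{-\frac12}.
\end{equation}
This bound is trivial when $L_1\les1$. By \eqref{smear}, we obtain
\eqref{d2} with
\[
E_K=\sum_{L_1\ges K}\ \sum_{L_2\le L_1}\alpha_{L_1}^2\alpha_{L_2}^2
(L_2/L_1)^{\frac14}(K/L_1)^{\frac12}.
\]
The two bounds on $E_K$ follow from Young's inequality and \eqref{gain}.

Next, $\int[k']^{-1/2}[k+k']^{-1}d\tau'\les1$ uniformly in $k$ and $\xi'$.
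Therefore
\[
H_2(k)\les\sum_KE_KK^{-1}\int_{|\xi'|\les K}\jb{\xi+\xi'}^{-1}d\xi'\les\cE.
\]
The bound $\nu^{*3}(B(k,1))\les H_1(k)$ follows from \eqref{d2} and the
symmetry of $\nu$.

It remains to estimate $H_1$. By \eqref{smear} and \eqref{gain}, we may
replace $\nu$ by $\ld^{-c}\jb{\xi'}^{-5/4+\eta}d\xi'$ on $\tau'=\pm|\xi'|$.
The case $|\xi|\le1$ is immediate. Otherwise, put $r=|\xi'|$ and
$\ell=|\xi+\xi'|$. Considering separately $|\tau\pm r|\le2\jb\ell$ and
$|\tau\pm r|>2\jb\ell$, we have
\[
\jb\ell^{-1}[k+k']^{-\frac12}\les
\jb\ell^{-\frac32}+\jb\ell^{-\frac12}\jb{\ell^2-(\tau\pm r)^2}^{-\frac12}.
\]
The first term contributes $O(\ld^{-c}\jb\xi^{-3/4+\eta})$. In the second
term, $\ell\ge|r-|\xi||$ and $\ell^2=r^2+|\xi|^2+2r|\xi|\cos\theta$. Since
\[
\sup_{a\in\R}\int_0^{2\pi}\jb{a+b\cos\theta}^{-\frac12}d\theta\les\jb b^{-\frac12+\eta},
\]
this term contributes at most a constant times
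\[
\ld^{-c}\int_0^\infty\jb r^{-\frac14+\eta}\jb{r-|\xi|}^{-\frac12}
\jb{r|\xi|}^{-\frac12+\eta}dr\les\ld^{-c}\jb\xi^{-\frac34+3\eta}.
\]
Renaming $\eta$ completes the proof.
\end{proof}

Since $p(k)\ges\jb\xi[k]$, the bound on $H_2$ and Plancherel's theorem give
\begin{equation}\label{L2}
\int\|e_kf\|_{X^*}^2\,\nu^{*2}(dk)\les\|f\|_{L^2}^2.
\end{equation}

\subsection{Tools from stochastic analysis}
We use Wick's product formula and the following facts \cite{Jan}. If $F$ is
a sum of Wick monomials of degree $j$, with coefficients $f(k_1,\dots,k_j)$
in a Hilbert space, then for $2\le r<\infty$,
\begin{equation}\label{hyp}
\E\|F\|^2\le j!\sum\|f(k_1,\dots,k_j)\|^2,\qquad
\big(\E\|F\|^r\big)^{\frac1r}\les_{j,r}\big(\E\|F\|^2\big)^{\frac12}.
\end{equation}
We say that an event holds \emph{with high probability} if its complement
has probability $O_A(\ld^{-A})$ for every $A$. If
$\|F\|_{L^r(\Omega)}\les_rB$ for all $r$, then $|F|\le\ld^\eps B$ with high
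probability. A period cell is covered by $O(\ld^2)$ balls $B(x_0,1)$, so
such bounds can be imposed at all the relevant centers $x_0$ at once.

\section{Stochastic objects and the linearized operator}\label{SEC:3}

\subsection{Second order expansion}
Set $V=3(z^2-\sigma)$, which has covariance $18\,\sC^2$. Let $Y$ solve
$\cL Y=z^3-3\sigma z$ for $t\ge0$ with zero initial data, and let $Y=0$ for
$t<0$. Writing $u=z-Y+w$ for $t\ge0$, we transform \eqref{rNLW} into
\begin{equation}\label{weq}
\cL w+(V+\gamma)w=VY-b_0-b_1w-b_2w^2-w^3,
\end{equation}
where
\[
b_0=3zY^2-Y^3+\gamma(z-Y),\qquad b_1=3Y^2-6zY,\qquad b_2=3(z-Y).
\]
We set $b_j=0$ for $t<0$. In the next lemma, norms in time are taken over
$[0,T+1]$.

\begin{lemma}\label{LEM:sto}
Let $\eta$ be small and $q$ be large. Each of the quantities
\[
\|z\|_{L^q_t\cC^{-3/8-\eta}},\quad \|Y\|_{L^q_t\cC^{3/8-\eta}},\quad
\|Y\circ z\|_{L^q_t\cC^{-\eta}},\quad \|\chi e^{-\kappa t}VY\|_{X^*}
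\]
is $O_r(\ld^{-c})$ in $L^r(\Omega)$ for every finite $r$. The same holds for
$\|b_j\|_{L^4_t\cC^{-2/5}}$. Moreover, the $b_j$ are locally Lipschitz
functions of $(z,Y,Y\circ z)$ in these norms.
\end{lemma}

\begin{proof}
With $k=k_1+k_2+k_3$ and $\omega=(|\xi|^2+\ld^{-2})^{1/2}$, we have
\[
Y=\sum a_{k_1}a_{k_2}a_{k_3}\wick{g_{k_1}g_{k_2}g_{k_3}}\,e^{i\xi\cdot x}I(t;k),
\qquad
I(t;k)=\int_0^t\frac{\sin((t-t')\omega)}{\omega}e^{i\tau t'}dt'.
\]
Direct integration gives
\begin{equation}\label{I}
\jb\xi\,|I(t;k)|+|\dt I(t;k)|\les[k]^{-1}.
\end{equation}
Let $P_M$ be the spatial Littlewood--Paley projectors. By \eqref{smear},
\eqref{gain}, and \eqref{H},
\begin{equation}\label{zY}
\E|P_Mz|^2\les\ld^{-c}M^{\frac34+\eta},\qquad
\E|P_MY|^2\les\int_{\jb\xi\sim M}|I|^2d\nu^{*3}\les\ld^{-c}M^{-\frac34+\eta}.
\end{equation}

Contracting $j\in\{1,2\}$ factors of $Y$ with factors $z(t,x)$ outside the
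time integral produces the coefficient
\begin{equation}\label{J}
\int e^{-i\tau't}I(t;k+k')\,\nu^{*j}(dk')=O(H_j(k)).
\end{equation}
Here $k$ is the total frequency of the uncontracted factors of $Y$. The
bound persists if a bounded multiplier is inserted in the integral. We also
note that the spatial marginals of $\nu$ and $\nu^{*2}$ give mass
$O(\jb\xi^{-5/4})$ and $O(\jb\xi^{-1/2})$, respectively, to the unit disc
centered at $\xi$.

Consider $P_M(Y\circ z)$. In its fourth order part, $Y$ and $z$ have
comparable spatial frequencies $L\ges M$. Given the frequency of $Y$, that
of $z$ lies in a disc of radius $O(M)$. By \eqref{zY}, the variance of this
part is at most a constant times
\[
\ld^{-c}\sum_{L\ges M}L^{-\frac34+\eta}M^2L^{-\frac54}\les\ld^{-c}M^\eta.
\]
By \eqref{J} and \eqref{H}, the second order part has variance at most a
constant times
\[
\int_{\jb\xi\sim M}H_1^2\,d\nu^{*2}\les\ld^{-c}M^{2\eta}.
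\]
The first three bounds now follow from \eqref{hyp} and Bernstein's
inequality $\|P_Mf\|_{L^\infty}\les M^{2/q}\|P_Mf\|_{L^q}$ on a period cell,
after renaming $\eta$. The volume of the cell costs a factor $\ld^{2/q}$,
which is harmless for large $q$.

The product $VY$ has parts of orders five, three, and one. For the fifth
order part, we fix the three frequencies in $Y$ and apply \eqref{L2} to the
two in $V$. The second moment of its localized $X^*$-norm is then bounded by
\[
C\sup_t\int|I(t;k)|^2\,\nu^{*3}(dk)\les\ld^{-c}.
\]
For the other parts, we use $L^2_tH^{-1/2}_x\subset X^*$ and \eqref{J}. The
second moment of the third order part is at most a constant times
\[
\iint\frac{H_1(k)^2}{\jb{\xi+\xi_1}}\,\nu(dk_1)\,\nu^{*2}(dk)
\les\ld^{-c}\int\jb\xi^{-\frac32+2\eta}\jb\xi^{-\frac14}\jb\xi^{-\frac12}d\xi
\les\ld^{-c}.
\]
That of the first order part is at most
$C\int H_2(k)^2\jb\xi^{-1}\nu(dk)\les\ld^{-c}$. This proves the fourth bound.

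In the $b_j$, the only products not covered by the first two paraproduct
estimates are $Y\circ z$ and $Y^2\circ z$. For the latter, write
\[
Y^2\circ z=(Y\circ Y)\circ z+2Y(Y\circ z)+2\big[(Y\prec Y)\circ z-Y(Y\circ z)\big].
\]
The three terms are bounded in $\cC^{-\eta}$ by the facts stated after
Lemma \ref{LEM:uniq}. Since $\frac38+\eta<\frac25$, the claims on $b_j$
follow.
\end{proof}

\begin{remark}\label{REM:var}
Take $\ld=1$ and $\frac14<\beta<\frac5{12}$, and drop assumption \eqref{A}.
Then \eqref{smear} and \eqref{cone} give
$\nu^{*2}(B(k,1))\les\jb k^{4\beta-5/2}$, uniformly in $N$. Hence
\[
\nu^{*3}(B(k,1))\les\int\jb\zeta^{2\beta-2}\jb{\xi-\zeta}^{4\beta-\frac52}d\zeta\les1.
\]
By \eqref{I} and dominated convergence, $Y(t)$ converges in
$L^2(\Omega;H^s)$ for every $s<0$ as $N\to\infty$. So Theorem \ref{THM:2}
applies in a range without variance blowup.
\end{remark}

\subsection{The random potential}
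Define the random operator $\cV f=R(\chi Vf)$.

\begin{lemma}\label{LEM:V}
There is a random variable $\Xi$, with
$\|\Xi\|_{L^r(\Omega)}\les_r\cE^{1/2}$ for all finite $r$, such that
\begin{equation}\label{Vb}
\Big|\int\chi Vfg\,dx\,dt\Big|\les
\Xi\,\big(\|f\|_{X^-}\|g\|_X+\|f\|_X\|g\|_{X^-}\big).
\end{equation}
In particular, $\|\cV\|_{X\to X}\les\Xi$.
\end{lemma}

\begin{proof}
Choose a Schwartz function $\chi_0$ with Fourier support in the unit ball
and with no zeros on the support of $\chi$. After absorbing $\chi/\chi_0$
into $f$, it suffices to prove \eqref{Vb} with $\chi_0$ in place of $\chi$.

Let $V_{K,\mu}$ consist of the terms of $V$ whose frequency $k$ satisfies
$K\le\jb k<2K$ and $\mu\le[k]<2\mu$. This region has volume $O(K^2\mu)$. By
\eqref{d2},
\[
\E|V_{K,\mu}(t,x)|^2\les E_KK\mu^{\frac12}.
\]
Set
\[
\Xi_K=\sum_\mu K^{-\frac12}\mu^{-\frac9{32}}\|\chi_0V_{K,\mu}\|_{L^{48}(\R^3)},
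\qquad \Xi=\Big(\sum_K\Xi_K^2\Big)^{\frac12}.
\]
By \eqref{hyp} and Minkowski's inequality,
$\|\Xi_K\|_{L^r(\Omega)}\les E_K^{1/2}$. The moment bound on $\Xi$ follows.

Decompose $f$ and $g$ into pieces $f_M$ and $g_J$, with $\jb k\sim M$ and
$\jb k\sim J$. By symmetry, assume $M\le J$. We apply H\"older's inequality
with exponents $48$, $\frac{48}{23}$, and $2$. Bernstein's inequality gives
\[
\|f_M\|_{L^{48/23}}\les M^{\frac1{16}-\frac12}\|f_M\|_X.
\]
If $J\sim M$, only $\mu\les K\les M$ contribute. The resulting bound is
\[
\Xi\,M^{\frac{25}{32}}M^{\frac1{16}-\frac12}M^{-\frac12}\|f_M\|_X\|g_J\|_X
=\Xi\,M^{-\frac5{32}}\|f_M\|_X\|g_J\|_X.
\]
If $J\gg M$, then $K\sim J$. Decompose $g_J$ further according to
$[k]\sim\mu'$. Since $k\mapsto[k]$ is Lipschitz, only $\mu\les M+\mu'$
contribute. The resulting bound is
\[
\sum_{K\sim J}\sum_{\mu'}\Xi_KJ^{\frac12}(M+\mu')^{\frac9{32}}
M^{\frac1{16}-\frac12}(J\mu')^{-\frac12}\|f_M\|_X\|g_J\|_X
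\les M^{-\frac5{32}}\|f_M\|_X\sum_{K\sim J}\Xi_K\|g_J\|_X.
\]
Sum in $J$ by the Cauchy--Schwarz inequality, and in $M$ using
$\frac5{32}>\frac18$.
\end{proof}

When $\cE\sim1$, the operator $\cV$ is not small. The next lemma shows that
its square is nearly deterministic at low frequencies. Let $\Pi_M$ be the
space-time Fourier projector onto $\{|k|\le M\}$.

\begin{lemma}\label{LEM:conc}
There is an absolute constant $C_1$ such that, for all finite $r$, the
operator norms on $X$ of
\[
\Pi_M\cV\Pi_M\qquad\text{and}\qquad\Pi_M\big(\cV^2-\E[\cV^2]\big)\Pi_M
\]
are $O_r(M^{C_1}\ld^{-c})$ in $L^r(\Omega)$.
\end{lemma}

\begin{proof}
We estimate Hilbert--Schmidt norms on the Fourier side. The frequency region
has volume $O(M^3)$. By \eqref{hyp}, it thus suffices to bound by
$M^C\ld^{-c}$ the variances of
\[
\int\phi\,e_{k'}V\qquad\text{and}\qquad\int\phi\,V\,R(\psi V),
\]
where $\phi=\chi e_k$, $\psi=\chi e_{k'}$, and $|k|,|k'|\le M$. The first
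bound follows from $\sup_\ell\nu^{*2}(B(\ell,1))\les\ld^{-c}$, which is a
consequence of \eqref{d2}.

For the second, set $\Gamma(\ell,\ell')=\int\phi\,e_\ell\,R(\psi e_{\ell'})$.
Plancherel's theorem and the decay of $\widehat\chi$ give
\[
|\Gamma(\ell,\ell')|\les M^Cp(\ell')^{-1}\jb{\ell+\ell'}^{-10}.
\]
The fourth order part therefore has variance at most a constant times
\[
\iint|\Gamma|^2\,d\nu^{*2}d\nu^{*2}\les
M^{2C}\ld^{-c}\int p^{-2}d\nu^{*2}\les M^{2C}\ld^{-c}.
\]
In the second order part, the coefficient of
$a_{k_1}a_{k_2}\wick{g_{k_1}g_{k_2}}$ is a constant multiple of
\[
\int\Gamma(k_1-\ell,k_2+\ell)\,\nu(d\ell)=O\big(M^C\jb{k_1+k_2}^{-10}H_1(k_2)\big).
\]
Its variance is at most a constant times
$M^{2C}\ld^{-c}\int\jb\xi^{-5/4}\nu(dk)\les M^{2C}\ld^{-c}$. The part of
order zero is the expectation.
\end{proof}

\subsection{Inversion of the linearized operator}
Let $\Sigma$ be convolution with $18e^{-\kappa t}\sK\,\sC^2$. Its symbol is
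$O(H_2)=O(\cE)$, uniformly in $\kappa$. We have
$\E[\cV^2]=R\chi\Sigma\chi$. Define
\[
\cT=\cV+\gamma R\chi,\qquad \cS=R\chi(\Sigma\chi-\gamma).
\]
The bound $p\ge\kappa^2$ gives $\|R\|_{L^2\to X}\le\kappa^{-1}$ and
$\|f\|_{L^2}\le\kappa^{-1}\|f\|_X$. By \eqref{A}, we can fix $\kappa$ so
large that
\begin{equation}\label{S}
\|\cS\|_{X\to X}\le\tfrac12,\qquad \|\cS\|_{L^2\to L^2}\le\tfrac12.
\end{equation}

\begin{proposition}\label{PROP:inv}
There is $c_1>0$ such that, for every $\eps>0$, the following holds with
high probability. The operator $1+\cT$ is invertible on $X$, and
$\|(1+\cT)^{-1}\|\le\ld^\eps$. If $g\in X$ has Fourier support in
$\{|k|\le\ld^{c_1}\}$, then
\begin{equation}\label{hom}
\|(1+\cT)^{-1}g-(1-\cS)^{-1}g\|_{L^2}\le\ld^{-c_1}\|g\|_X.
\end{equation}
\end{proposition}

\begin{proof}
Take $M\sim\ld^\delta$, with $\delta>0$ so small that both operators in
Lemma \ref{LEM:conc} have norm at most $M^{-1}$ with high probability. We
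may also assume $\Xi\le\ld^\eps$, with $\eps\ll\delta$. Write $\Pi=\Pi_M$
and $\Pi^\perp=1-\Pi$, and set
\[
A=\Pi^\perp\cV\Pi,\qquad B=\Pi\cV\Pi^\perp,\qquad Q=\gamma\Pi R\chi\Pi.
\]
Lemma \ref{LEM:V} gives $\|A\|+\|B\|\les\ld^\eps$ and
$\|\Pi^\perp\cV\Pi^\perp\|\les\ld^\eps M^{-1/8}$. We also have
\begin{equation}\label{high}
\|\Pi^\perp R\|_{L^2\to X}+\|\Pi^\perp\|_{X\to L^2}\les M^{-\frac12}.
\end{equation}
Since $BA=\Pi\cV^2\Pi-(\Pi\cV\Pi)^2$, it follows that, in operator norm on
$X$,
\begin{equation}\label{block}
\cT=A+B+Q+O(\ld^\eps M^{-\frac18}),\qquad BA-Q=\cS+O(M^{-\frac12}).
\end{equation}
By \eqref{S}, the operator $1+Q-BA$ has a bounded inverse. The equation
$(1+A+B+Q)f=g$ is equivalent to
\[
\Pi f=(1+Q-BA)^{-1}(\Pi g-Bg),\qquad \Pi^\perp f=\Pi^\perp g-A\Pi f.
\]
Thus $\|(1+A+B+Q)^{-1}\|\les\ld^{2\eps}$. By \eqref{block} and a Neumann
series, $(1+\cT)^{-1}$ exists and differs from this inverse by
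$O(\ld^{5\eps}M^{-1/8})$.

If $g=\Pi g$, then $Bg=0$, and so
$\Pi f=(1-\cS)^{-1}g+O(M^{-1/2}\|g\|_X)$ in $X$. By \eqref{high},
$\|\Pi^\perp f\|_{L^2}\les\ld^\eps M^{-1/2}\|g\|_X$. This proves the
proposition with $c_1=\delta/10$, after renaming $\eps$.
\end{proof}

\section{Unique limit of smooth solutions below the threshold}\label{SEC:4}

\subsection{The localized equation}
For later use, we add a constant $\vartheta$ to the initial position in
\eqref{rNLW}. Then $w=w^\vartheta$ solves \eqref{weq} with data
$(\vartheta,0)$. Put
\[
f_0=\ind_{t\ge0}\,\chi\,e^{-\kappa t}\cos(t/\ld),
\]
which is bounded in $Z\cap L^2$. We look for $W=\vartheta f_0+F$, where
$F\in X$ solves
\begin{equation}\label{Feq}
\begin{split}
(1+\cT)F={}&-\vartheta\cT f_0+R\big[\chi e^{-\kappa t}(VY-b_0)\big]\\
&-R\big[\chi\big(b_1W+e^{\kappa t}b_2W^2+e^{2\kappa t}W^3\big)\big].
\end{split}
\end{equation}
Any such solution satisfies
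\begin{equation}\label{ident}
W=\ind_{t\ge0}\,e^{-\kappa t}w^\vartheta\qquad\text{on }\cD.
\end{equation}
Indeed, by Duhamel's formula and the support of $\sK$, both sides solve the
same integral equation on $\cD$. For finite $N$, all its coefficients are
bounded. The difference of the two sides therefore satisfies the hypothesis
of Lemma \ref{LEM:uniq}.

\subsection{Proof of Theorem \ref{THM:1}}
Let $\beta<\frac38$, $\gamma=\vartheta=0$, and $T=1$. By \eqref{E},
assumption \eqref{A} holds for all $\ld$ and $N$. It also holds for
$N=\infty$, by which we mean that $\widehat\rho(n/N)$ is replaced by $1$.

Fix $\ld$. Consider the enhanced data set
\[
\mathbf D_N=\big(z,\ Y,\ Y\circ z,\ \chi e^{-\kappa t}VY,\ \cV\big),
\]
in the norms of Lemmas \ref{LEM:sto} and \ref{LEM:V}, for the finitely many
centers $x_0$ needed to cover a period cell. The coefficients of these
objects depend on $N$ and $\rho$ only through factors $\widehat\rho(n_j/N)$,
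including those in contracted variables. These factors are bounded and tend
to $1$. All the second moments in the proofs of the two lemmas were bounded
by sums of absolute values, and these sums converge for $N=\infty$. By
dominated convergence and \eqref{hyp}, $\mathbf D_N$ converges in every
$L^r(\Omega)$ to a limit $\mathbf D_\infty$ which does not depend on $\rho$.

By \eqref{I} and \eqref{H}, the same argument shows that $\dt Y$ converges
in $L^2(\Omega;L^2_tH^{-1}_x)$. The Gagliardo--Nirenberg inequality in time
gives
\[
\|P_MY\|_{L^\infty_tL^2_x}\les
\|P_MY\|_{L^q_tL^2_x}^{1-\theta}\|P_MY\|_{H^1_tL^2_x}^{\theta},
\qquad\theta=\tfrac2{q+2}.
\]
Apply this to differences, with $q$ large, and sum in $M$. We see that $Y$
also converges in probability in $C_tL^2_x$ on the period cell.

Let $\Omega_\ld$ be the event that all components of $\mathbf D_\infty$ have
norm at most $\ld^{-c}$. If $c$ is small, then $P(\Omega_\ld)\to1$ as
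$\ld\to\infty$, by Lemmas \ref{LEM:sto} and \ref{LEM:V} and \eqref{E}. Let
$\ld\ge\ld_0$, with $\ld_0$ large. By Lemma \ref{LEM:prod}, whenever the
enhanced data have norm at most $2\ld^{-c}$, equation \eqref{Feq} is a fixed
point problem for a contraction on a small ball of $X$. Its fixed point is a
Lipschitz function of the enhanced data.

Consequently, on $\Omega_\ld$, the functions $F$ converge in probability in
$X\subset C_tL^2_x$, to a limit determined by $\mathbf D_\infty$. By
\eqref{ident}, $u-z=w-Y$ converges in probability in $C([0,1];L^2)$ on each
ball $B(x_0,1)$, and hence on the period cell. Let $\ld(\omega)$ be the
smallest dyadic $\ld\ge\ld_0$ with $\omega\in\Omega_\ld$. It is almost
surely finite. Undoing the scaling proves the first claim with
$T_*=1/\ld(\omega)$. The second follows because $z_N\to z_\infty$ almost
surely in $C([0,1];H^s)$ for $s<-\beta$. \qed

\section{The response of the spatial mean}\label{SEC:5}

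For $\theta\in\R$, let $u_N^\theta$ solve \eqref{NLW} with $g_{0,0}$
replaced by $g_{0,0}+\theta$. This adds $\theta$ to the initial position,
and corresponds to $\vartheta=\theta/\ld$ after rescaling. Set
\[
G(t)=18\int_{\R^2}\sK(t,x)\,\sC(t,x)^2\,dx.
\]
If $\ld\ge T$, then $G\ge0$ on $[0,T]$ by \eqref{K}. Also, by \eqref{J} and
\eqref{H},
\begin{equation}\label{Gup}
\int_0^TG(t)\,dt=18\int e^{-i\tau T}I(T;k)\,\nu^{*2}(dk)\les\cE.
\end{equation}
Let $y$ be the solution of the deterministic Volterra equation
\begin{equation}\label{y}
y''(t)+(\ld^{-2}+\gamma)y(t)=\int_0^tG(t-t')y(t')\,dt',\qquad
y(0)=1,\quad y'(0)=0.
\end{equation}

\begin{proposition}\label{PROP:resp}
Assume \eqref{A}. With high probability,
\[
\sup_{|\theta|\le1}\big\|\partial_\theta\bar u_N^\theta(\,\cdot\,/\ld)-y\big\|_{L^2(0,T)}
\les\ld^{-c}.
\]
\end{proposition}

\begin{proof}
Let $c_1$ be as in Proposition \ref{PROP:inv}, and put
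$f^\flat=\Pi_{M_0}f_0$ with $M_0\sim\ld^{c_1/2}$. Since
$|\widehat f_0|\les\jb\tau^{-1}\jb\xi^{-10}$,
\[
\|f^\flat\|_X\les\ld^{c_1/2},\qquad \|f_0-f^\flat\|_{L^2}\les\ld^{-c_1/4}.
\]
For deterministic $f$, \eqref{L2} gives $\E\|\cT f\|_X^2\les\|f\|_{L^2}^2$.
Together with Lemma \ref{LEM:sto}, this shows that, with high probability,
\begin{gather*}
\|\cT f_0\|_X\le\ld^\eps,\qquad \|\cT(f_0-f^\flat)\|_X\le\ld^{-c},\\
\|\chi e^{-\kappa t}VY\|_{X^*}+\sum_j\|b_j\|_{L^4_t\cC^{-2/5}}\le\ld^{-c}.
\end{gather*}
We work on the event that these bounds and the conclusions of Proposition
\ref{PROP:inv} hold at all centers $x_0$, with $\eps\ll c<c_1/4$. This event
does not depend on $\theta$.

Let $|\vartheta|\le\ld^{-1}$. After applying $(1+\cT)^{-1}$, Lemma
\ref{LEM:prod} shows that \eqref{Feq} defines a contraction on
$\{\|F\|_X\le\ld^{-c/2}\}$. Its fixed point is $C^1$ in $\vartheta$. Put
$F'=\partial_\vartheta F$ and $D=\partial_\vartheta W=f_0+F'$. Then
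\[
(1+\cT)F'=-\cT f_0-\mathcal PD,\qquad
\mathcal P=R\chi\big(b_1+2e^{\kappa t}b_2W+3e^{2\kappa t}W^2\big).
\]
Lemma \ref{LEM:prod} gives $\|\mathcal P\|_{Z\to X}\les\ld^{-c}$, and hence
$\|F'\|_X\les\ld^{2\eps}$. It follows that
\[
(1+\cT)(f^\flat+F')=f^\flat-\cT(f_0-f^\flat)-\mathcal PD
=f^\flat+O(\ld^{2\eps-c})\quad\text{in }X.
\]
We apply \eqref{hom} with $g=f^\flat$. Using \eqref{S} to replace $f^\flat$
by $f_0$, we obtain
\begin{equation}\label{Dapp}
\|D-(1-\cS)^{-1}f_0\|_{L^2(\R^3)}\les\ld^{-c/2}.
\end{equation}

The kernel of $\cS$ is supported in the forward light cone. Thus the
restriction of $(1-\cS)^{-1}f_0$ to $\cD$ solves $f=f_0+\cS(\ind_\cD f)$ on
$\cD$. By \eqref{S}, this equation has only one solution in $L^2(\cD)$. By
\eqref{y}, the function $\ind_{t\ge0}e^{-\kappa t}y(t)$ is a solution. So
\eqref{ident} and \eqref{Dapp} give
\[
\|\partial_\vartheta w^\vartheta-y\|_{L^2([0,T]\times B(x_0,1))}\les\ld^{-c/2}
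\]
for each $x_0$. Finally,
$\partial_\vartheta w^\vartheta(t,x)=\partial_\theta u_N^\theta(t/\ld,x/\ld)$.
Averaging over the period cell completes the proof.
\end{proof}

At the scale \eqref{ldN}, the memory term in \eqref{y} does not disappear.

\begin{lemma}\label{LEM:low}
Let $\frac38\le\beta<1$ and $\ld=\ld_N$. There is $c_*>0$ such that
$G(t)\ge c_*$ for all $t\in[1,2]$ and all large $N$.
\end{lemma}

\begin{proof}
Here $N'=N/\ld\to\infty$. Put $\varphi=|\widehat\rho|^2$, which is an even
Schwartz function with $\varphi(0)=1$, and put
$a=2\beta-\frac12\in[\frac14,\frac32)$. With
$\omega=(|\xi|^2+\ld^{-2})^{1/2}$, we have
\[
\ld^{2-2\beta}\sC(t,x)=\ld^{-2}\sum_{\xi\in\ld^{-1}\Z^2}
\omega^{2\beta-2}\varphi(\xi/N')\cos(t\omega)e^{i\xi\cdot x}.
\]
Let $t\in[1,2]$ and $\frac12\le|x|<t$, and write $\hat x=x/|x|$ and
$\delta=t-|x|$. The frequencies $|\xi|\les1$ contribute $O(1)$. Remove them
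with a smooth cutoff and apply the Poisson summation formula. Since
$|\nabla\omega|\le1$, integration by parts shows that the translates
$x+2\pi\ld j$ with $j\ne0$ contribute $O(1)$ in total.

In the remaining integral, let $r=|\xi|$. We use
$\omega^{2\beta-2}\cos(t\omega)=r^{2\beta-2}(\cos(tr)+O(r^{-1}))$ and the
stationary phase expansion
\[
\int_{S^1}\varphi(re/N')e^{irx\cdot e}de
=2\Big(\frac{2\pi}{r|x|}\Big)^{\frac12}\varphi(r\hat x/N')\cos\big(r|x|-\tfrac\pi4\big)
+O\big(r^{-\frac32}\jb{r/N'}^{-10}\big).
\]
The product of the two cosines gives the phases $r\delta+\frac\pi4$ and
$r(t+|x|)-\frac\pi4$. The second phase contributes $O(1)$, by integration by
parts. Therefore
\begin{align*}
\ld^{2-2\beta}\sC(t,x)&=(2\pi/|x|)^{\frac12}\Phi(\delta)+O\big(1+(N')^{a-1}\log N'\big),\\
\Phi(\delta)&=\int_0^\infty r^{a-1}\varphi(r\hat x/N')\cos\big(r\delta+\tfrac\pi4\big)\,dr.
\end{align*}
By \eqref{K}, $\sK\ges\delta^{-1/2}$ in this region, and $\sK\ge0$ elsewhere
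at time $t$.

Suppose that $\beta>\frac38$. We have $\Phi(0)\ges(N')^a$ and
$|\Phi'|\les(N')^{a+1}$, uniformly in $\hat x$. Thus $\Phi(\delta)\ges(N')^a$
for $0<\delta<c/N'$, and
\[
G(t)\ges\ld^{4\beta-4}(N')^{2a-\frac12}=\ld^{-\frac52}N^{4\beta-\frac32}=1.
\]

Suppose that $\beta=\frac38$. As $N'\delta\to\infty$, uniformly in $\hat x$,
\[
\delta^{\frac14}\Phi(\delta)\longrightarrow
\int_0^\infty r^{-\frac34}\cos\big(r+\tfrac\pi4\big)\,dr
=\Gamma\big(\tfrac14\big)\cos\tfrac{3\pi}8>0.
\]
Thus $|\sC|\ges\ld^{-5/4}\delta^{-1/4}$ for $C/N'<\delta<c$, and
$G(t)\ges\ld^{-5/2}\log N'\sim1$.
\end{proof}

\section{Norm inflation and failure of mass renormalization}\label{SEC:6}

Given $\psi\in L^2(0,T)$, consider the observable
\[
\mathcal O^\theta=\int_0^T\psi(t)\,\bar u_N^\theta(t/\ld)\,dt.
\]
A lower bound on its response to $\theta$ prevents it from being small.

\begin{lemma}\label{LEM:anti}
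Fix $T$ and $\psi$. Consider a sequence of parameters $(N,\ld,c_N)$
satisfying \eqref{A}, with $\ld\to\infty$ and
$\liminf|\int_0^T\psi y\,dt|>m>0$. Then, for every $A>0$,
\[
\limsup P\big(|\mathcal O^0|\le A\big)\le(eA/m)^{\frac12}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{PROP:resp}, with probability tending to $1$, we have
$|\partial_\theta\mathcal O^\theta|\ge m$ for all $|\theta|\le1$. On this
event, $\theta\mapsto\mathcal O^\theta$ is monotone, and the set
$\{|\theta|\le1:|\mathcal O^\theta|\le A\}$ has length at most $2A/m$. By
Fubini's theorem,
\[
\frac12\int_{-1}^1P\big(|\mathcal O^\theta|\le A\big)\,d\theta\le\frac Am+o(1).
\]
The law of $g_{0,0}$ has a density with respect to that of $g_{0,0}+\theta$,
whose squared $L^2$-norm is $e^{\theta^2}$. By the Cauchy--Schwarz
inequality,
$P(|\mathcal O^0|\le A)^2\le e\,P(|\mathcal O^\theta|\le A)$ for
$|\theta|\le1$. Average this inequality in $\theta$.
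\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}
Take $\ld=\ld_N$ and $\gamma=0$. By \eqref{E}, assumption \eqref{A} holds.
Fix $T\ge4$, and let $N$ be so large that $\ld\ge T$. On $[0,T]$,
\[
y(t)=\cos(t/\ld)+\int_0^t\ld\sin\Big(\frac{t-t_1}{\ld}\Big)
\int_0^{t_1}G(t_1-t_2)y(t_2)\,dt_2\,dt_1.
\]
All the kernels are nonnegative, so Picard iteration gives
$y\ge\cos(t/\ld)\ge\frac12$. By Lemma \ref{LEM:low}, the inner integral is
then at least $c_*/2$ for $t_1\ge2$. Hence $y(t)\ge c_*(t-2)^2/8$ for
$2\le t\le T$.

We apply Lemma \ref{LEM:anti} with $\psi=\ind_{[T-1,T]}$ and
$m=c_*(T-3)^2/16$. Once $T/\ld\le T_0$, we have
$|\mathcal O^0|\le\sup_{[0,T_0]}|\bar u_N|$. Therefore
\[
\limsup_{N\to\infty}P\Big(\sup_{0\le t\le T_0}|\bar u_N(t)|\le A\Big)
\le\frac{4(eA/c_*)^{1/2}}{T-3}.
\]
The constant $c_*$ does not depend on $T$. Letting $T\to\infty$ proves the
theorem. \qed

\subsection{Proof of Theorem \ref{THM:3}}
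Take $T=4$ and write $N=N_j$. After passing to a subsequence, we are in one
of two cases.
\begin{itemize}
\item \emph{Case 1: $|c_N|/\ld_N^2$ is bounded.} We take $\ld=\ld_N$.
\item \emph{Case 2: $|c_N|/\ld_N^2\to\infty$, and $c_N$ has a fixed sign.}
We take $\ld=|c_N|^{1/2}$, so that $\gamma=\pm1$.
\end{itemize}
In both cases, $\ld\to\infty$, and \eqref{A} holds by \eqref{E}. By
\eqref{Gup} and Gronwall's inequality, the solutions $y$ of \eqref{y} are
bounded in $C^2([0,4])$. Along a further subsequence, they converge in $C^1$
to a function $y_\infty$ with $y_\infty(0)=1$.

We claim that $y_\infty$ is not constant. In Case 2, \eqref{E} gives
$\cE\to0$. By \eqref{Gup}, $y_\infty(t)$ is then $\cos t$ or $\cosh t$. In
Case 1, suppose that $y_\infty\equiv1$. Then \eqref{y}, the positivity of
$G$, and Lemma \ref{LEM:low} give, uniformly for $t\in[0,1]$,
\[
y''(t+2)-y''(t)=\int_t^{t+2}G(t')\,dt'+o(1)\ge c_*+o(1).
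\]
Integrating over $[0,1]$ contradicts $y'\to0$. This proves the claim.

Let $\psi=y_\infty-\frac14\int_0^4y_\infty$. Then $\int_0^4\psi=0$ and
$\int_0^4\psi y_\infty>0$. By Lemma \ref{LEM:anti}, there is $A>0$ such that
\begin{equation}\label{last}
\liminf P\big(|\mathcal O^0|>A\big)\ge\tfrac12.
\end{equation}
On the other hand, since $\psi$ has mean zero,
\[
|\mathcal O^0|\le\|\psi\|_{L^1}\sup_{0\le t\le4/\ld}|\bar u_N(t)-\bar u_N(0)|.
\]
If the laws of $\bar u_N$ were tight on $C([0,T_0])$, the right side would
tend to $0$ in probability, by the Arzel\`a--Ascoli theorem. This
contradicts \eqref{last}. \qed

\end{document}
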